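# A formula for the ℓ^p-dimension of representations of equivalence relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hayes defined an $\ell^q$-dimension for Banach representations of a sofic equivalence relation and computed it in a few cases. We compute it for every representation when $q\ge2$, and for every representation of type 2 when $q<2$. The formula defines an additive dimension for all $q$ and all measure-preserving relations, sofic or not. For every $q>1$ it gives the exact entropy dimension of Hayes's microstate spaces. We also show that the range $p\le2$ in Hayes's computation for $L^p(\mathcal R)^n$ is optimal for any dimension theory that decreases under maps with dense range. Finally, we evaluate our dimension on his $\ell^p$-cohomology module, without a finite presentation hypothesis.

## 1. Introduction

Let $\mathcal R$ be a countable measure-preserving equivalence relation on a standard probability space $(X,\mu)$. Let $(M,\tau)$ be its von Neumann algebra, and let $\mathcal A\subset M$ be the linear span of the partial isomorphisms $[[\mathcal R]]$. The relation is *aperiodic* if almost all classes are infinite.

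A *representation* is a separable Banach space $V$ with a unital left $\mathcal A$-module structure such that $[[\mathcal R]]$ acts by uniformly bounded operators and each map $\phi\mapsto\phi v$ is $\|\cdot\|_2$-continuous.

### Previous results

For a sofic approximation $\Sigma$ of $\mathcal R$ and $1\le q<\infty$, Hayes [H1] defined invariants $\underline{\dim}_{\Sigma,q}V\le\dim_{\Sigma,q}V$. They decrease under bounded equivariant maps with dense range. His main computations are the following.

- Both invariants equal $n$ for $V=L^p(\mathcal R)^n$ and $1\le q=p\le2$ [H1, Theorem 6.2].
- For $q=2$, both equal the von Neumann dimension on normal Hilbert $M$-modules [H1, Theorem 6.4].

He also treated fields of finite-dimensional spaces. For finitely presented $\mathcal R$ he defined an $\ell^p$-analogue $c^{(p)}_{1,\Sigma}(\mathcal R)$ of $1+\beta_1^{(2)}(\mathcal R)$. For $p<2$ and aperiodic $\mathcal R$, his general bounds place it between $1$ and the cost.

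Additivity under direct sums was left open, even for Hilbert spaces [H1, §4]. For groups, [H2] proves a superadditivity inequality for $q\ge2$, but [H1] notes that its proof does not carry over. Monod and Petersen [MP] found an obstruction to $\ell^p$-dimension for $p>2$, for groups with an infinite elementary amenable subgroup. I know of no later computation of the invariants of [H1].

### New results

For $f:\mathcal R\to\mathbb C$ write $f_x=f(x,\cdot)$. Let $\mathcal L^q$ be the space of measurable $f$ with
$$\|f\|_{(q)}=\Big(\int_X\|f_x\|_{\ell^2}^q\,d\mu(x)\Big)^{1/q}<\infty .$$
It is an $\mathcal A$–$M$-bimodule. The bounded equivariant maps $V\to\mathcal L^q$ therefore form a right $M$-module $\mathcal H_q(V)$. Using Lück's dimension for arbitrary $M$-modules, define
$$D_q(V)=\dim_M\mathcal H_q(V).$$

Hayes measures his microstate spaces by linear widths. Measuring the same spaces by covering numbers gives an entropy dimension $\operatorname{ent}_{\Sigma,q}V$, defined in §3.

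**Theorem A.** Let $\Sigma$ be any sofic approximation of $\mathcal R$, let $V$ be any representation, and let $1\le q<\infty$.

1. $D_q(V)\le\underline{\dim}_{\Sigma,q}V$.
2. If $q\ge2$, or if $V$ has Rademacher type 2, then
$$\underline{\dim}_{\Sigma,q}V=\dim_{\Sigma,q}V=D_q(V).$$
3. If $q>1$, then $\operatorname{ent}_{\Sigma,q}V=D_q(V)$.

In the range of (2), Hayes's dimension is thus independent of $\Sigma$ and additive under direct sums. This range includes all representations on Hilbert spaces, for every $q$.

The next theorem removes soficity. It also extends the computation for $L^p(\mathcal R)^n$ to all its quotients. Given sets $A_j\subset X$ with $\sum_j\mu(A_j)<\infty$, let $\mathcal F^p$ be the $\ell^p$-sum of the representations $L^p(\mathcal R)1_{A_j}$.

**Theorem B.** For every $\mathcal R$ and every $1\le q<\infty$:

1. $D_q$ decreases under bounded equivariant maps with dense range.
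2. $D_q(V\oplus V')=D_q(V)+D_q(V')$, and $D_q(V)\le D_q(W)+D_q(V/W)$ for closed invariant $W\subset V$.
3. If $\mathcal R$ is ergodic and $\mu(A)>0$, then $D_q(V;\mathcal R)=\mu(A)D_q(1_AV;\mathcal R_A)$.
4. If $H$ is unitary, then $D_2(H)=\dim_MH_{\rm nor}$. Here $H_{\rm nor}$ is the largest subrepresentation that extends normally to $M$.
5. If $q\le p\le2$ and $W\subset\mathcal F^p$ is closed and invariant, then
$$D_q(\mathcal F^p/W)=\dim_M\big(\mathcal F^2/\,\overline{W\cap\mathcal F^2}\big).$$
In particular $D_p(L^p(\mathcal R)^n)=n$ for $1\le p\le2$.

**Theorem C.** Let $\mathcal R$ be aperiodic and $n\ge1$.

1. For $2<p<\infty$ there is a bounded equivariant map $L^p(\mathcal R)\to L^p(\mathcal R)^n$ with dense range. Hence no invariant satisfying B(1) takes the value $n$ on $L^p(\mathcal R)^n$ for all $n$.
2. For every sofic approximation $\Sigma$ and all $1\le p,q<\infty$,
$$\underline{\dim}_{\Sigma,q}L^p(\mathcal R)^n=\dim_{\Sigma,q}L^p(\mathcal R)^n=\begin{cases}n&\text{if }q\le p\le2,\\0&\text{otherwise.}\end{cases}$$

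For a graphing $G$, let $\mathcal C^p(G)$ be the $L^p$-direct integral of the spaces $\ell^p(E(G_x))$ modulo the closed span of the finite cycles. When $\mathcal R$ is finitely presented and $G$ has finite cost, Hayes's invariant is $c^{(p)}_{1,\Sigma}(\mathcal R)=\dim_{\Sigma,p}\mathcal C^p(G)$.

**Theorem D.** Let $G$ be a finite-cost graphing of an aperiodic relation $\mathcal R$. Then
$$D_p(\mathcal C^p(G))=1+\beta_1^{(2)}(\mathcal R)\qquad(1\le p\le2).$$
If $\Sigma$ is a sofic approximation, then:

- $\underline{\dim}_{\Sigma,p}\mathcal C^p(G)\ge1+\beta_1^{(2)}(\mathcal R)$ for $1\le p\le2$;
- $\operatorname{ent}_{\Sigma,p}\mathcal C^p(G)=1+\beta_1^{(2)}(\mathcal R)$ for $1<p\le2$;
- $\dim_{\Sigma,p}\mathcal C^p(G)=0$ for $p>2$.

In particular, Corollary 7.14 and Proposition 7.15 of [H1] require $p\le2$. Hayes hoped to separate cost from $1+\beta_1^{(2)}$. According to the preprint [O], the two can differ. Theorem D shows that neither $D_p$ nor the entropy dimension detects this gap.

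**What is not proved.** For $q<2$ and $V$ not of type 2, I do not know whether Hayes's dimension always equals $D_q(V)$. This includes $V=\mathcal C^q(G)$. The question concerns widths in measure, which are related to matrix rigidity [Mal].

**Sources of ideas.** Gaussian microstates, and the separation of the regular part of a unitary representation from its singular part, appear in Hayes's work on entropy [H3, H4]. Dimensions of modules of maps into affiliated operators are used in [PT]. Lemma 4.2 is related to estimates of Kashin and Malykhin (see [Mal]). The random sign matrices of §7 are standard in compressed sensing. From [H1] we use only the independence of auxiliary choices (§3 there) and Proposition 4.2.

## 2. The dimension $D_q$

We have $\mathcal L^2=L^2(M)$. Right multiplication by $a\in M$ commutes with the left action of $L^\infty(X)$, so it acts on almost every fibre $\ell^2([x])$ with norm at most $\|a\|$. This gives the right action on $\mathcal L^q$ and the inclusion $M\subset\mathcal L^q$. The identity
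$$\tau(fc^*)=\int\langle f_x,c_x\rangle\,d\mu(x)\qquad(c\in M)\tag{1}$$
gives contractive inclusions $\mathcal L^q\subset\mathcal L^1\subset L^1(M)$.

The algebra $\mathcal A$ is dense in $\mathcal L^q$. For $1<q<\infty$, the pairing (1) identifies $\mathcal L^q$ with the dual of $\mathcal L^{q'}$, where $q'$ is the conjugate exponent. For rows $f\in(\mathcal L^q)^k$ we use the fibre norm $\|f_x\|^2=\sum_l\|f_{l,x}\|^2$. We write $\mathbf 1_j$ for the $j$-th standard basis row.

Let $\operatorname{Tr}$ be the trace on $M_n(M)$ with $\operatorname{Tr}1=n$. The *rank* of a matrix over $L^1(M)$ is the common trace of its left and right supports.

Lück's dimension of a module is the supremum of the dimensions of its finitely generated projective submodules, where $\dim_M(eM^k)=\operatorname{Tr}e$. It is additive on short exact sequences [L, Theorem 6.7].

Fix a generating sequence $(v_j)$ of $V$ with $\|v_j\|\le1$. Given $n$, write $\mathbf v$ for the column $(v_j)_{j\le n}$. Let $e_n^{(q)}\in M_n(M)$ be the smallest projection such that
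$$(1-e_n^{(q)})\,\Theta\mathbf v=0\quad\text{for all }\Theta\in\mathcal H_q(V).\tag{2}$$
Thus $\operatorname{Tr}e_n^{(q)}$ is the supremum of the ranks of the matrices $(\Theta_lv_j)_{j\le n,\,l\le k}$, over finite families $\Theta_1,\dots,\Theta_k\in\mathcal H_q(V)$.

**Lemma 2.1.** $D_q(V)=\sup_n\operatorname{Tr}e_n^{(q)}$.

*Proof.* Fix $\Theta_1,\dots,\Theta_k$. The right supports $r_n$ of the matrices above increase to a projection $r$. The map $M^k\to\mathcal H_q(V)$, $z\mapsto\sum_l\Theta_lz_l$, has kernel $(1-r)M^k$. Its image therefore has dimension $\operatorname{Tr}r=\sup_n\operatorname{Tr}r_n$. Take the supremum over all finite families. ∎

### Proof of Theorem B

**(1), (2).** A map $V\to V'$ with dense range induces an injection $\mathcal H_q(V')\to\mathcal H_q(V)$. The functor $\mathcal H_q$ preserves finite direct sums, and the sequence
$$0\to\mathcal H_q(V/W)\to\mathcal H_q(V)\to\mathcal H_q(W)$$
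is exact. Apply additivity of $\dim_M$.

**(3).** Put $z=1_A$. Choose finitely many $\psi_l\in[[\mathcal R]]$ with $\psi_l^*\psi_l\le z$ and $\sum_l\psi_l\psi_l^*=1$. Restriction to $zV$ is an isomorphism of $zMz$-modules
$$\mathcal H_q(V)z\to\mathcal H_q(zV;\mathcal R_A),$$
with inverse $\Theta\mapsto\big(v\mapsto\sum_l\psi_l\Theta(\psi_l^*v)\big)$.

Since $M$ is a finite factor, $N\mapsto Nz$ is a Morita equivalence. It multiplies the dimensions of finitely generated projective modules by $1/\tau(z)$, and hence does the same for all modules.

**(4).** For $\Theta\in\mathcal H_2(H)$, polar decomposition embeds $(\ker\Theta)^\perp$ equivariantly and isometrically in $L^2(M)$. So $\Theta$ vanishes on $H_{\rm nor}^\perp$, and we may assume $H=H_{\rm nor}=\bigoplus_jL^2(M)p_j$. For the generators $v_j=p_j$ we get $e_n^{(2)}=\operatorname{diag}(p_1,\dots,p_n)$. Apply Lemma 2.1.

**(5).** Put $H=\mathcal F^2/\overline{W\cap\mathcal F^2}$. A map $\Theta\in\mathcal H_2(\mathcal F^2)$ commutes with indicator functions. Therefore, almost everywhere,
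$$\|(\Theta u)_x\|_2\le\|\Theta\|\,\|u_x\|_2\le\|\Theta\|\,\|u_x\|_p .$$
As $q\le p$, the restriction of $\Theta$ to $\mathcal F^2\cap\mathcal F^p$ extends to some $\tilde\Theta\in\mathcal H_q(\mathcal F^p)$.

The space $W\cap\mathcal F^2$ is dense in $W$: multiply $u\in W$ by the indicator of $\{x:\|u_x\|_2\le L\}$ and let $L\to\infty$. Thus $\tilde\Theta$ kills $W$ exactly when $\Theta$ kills $W\cap\mathcal F^2$. We obtain an embedding
$$\mathcal H_2(H)\hookrightarrow\mathcal H_q(\mathcal F^p/W).$$

Now let $\Xi\in\mathcal H_q(\mathcal F^p/W)$, and put $a_j=\Xi(1_{A_j}\mathbf 1_j)\in1_{A_j}L^1(M)$. The right support of $a_j$ has trace at most $\mu(A_j)$, and these numbers are summable. So there are projections $z\in M$, of trace arbitrarily close to $1$, such that every $a_jz$ is bounded and all but finitely many vanish. For such $z$ we have $\Xi z=\tilde\Theta$, where $\Theta u=\sum_ju_ja_jz$.

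Every element of the cokernel is thus killed by projections of trace arbitrarily close to $1$. No nonzero element of a projective module has this property, so the cokernel has dimension zero. By (4), $D_q(\mathcal F^p/W)=D_2(H)=\dim_MH$. ∎

## 3. Microstates

Let $\Sigma=(\sigma_i)$ be a sofic approximation on $d_i\to\infty$ points. The maps $\sigma_i:\mathcal A\to M_{d_i}(\mathbb C)$ are asymptotically trace-preserving $*$-homomorphisms in the normalized Hilbert–Schmidt norm. They send $[[\mathcal R]]$ to partial permutation matrices and indicator functions to diagonal projections.

Norms and inner products on $\mathbb C^d$ are taken for the uniform probability measure. On $(\mathbb C^d)^n$ we put $\|\xi\|_2^2=\sum_j\|\xi_j\|_2^2$.

Fix a countable dense set $\Phi\subset[[\mathcal R]]$ that contains $1$ and is closed under products and inverses. An *index* is a triple $\alpha=(F,m,\delta)$ with $1\in F\subset\Phi$ finite, $m\in\mathbb N$ and $\delta>0$. Indices are directed by increasing $F,m$ and decreasing $\delta$. Put
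$$V_\alpha=\operatorname{span}\{\phi v_j:\phi\in F,\ j\le m\}.$$
The union $V_0$ of these spaces is dense in $V$.

An *$(\alpha,i)$-microstate* is a linear contraction $T:V_\alpha\to\ell^q(d_i)$ for which some set $C$ with $|C|\ge(1-\delta)d_i$ satisfies
$$\|1_C(T\phi v_j-\sigma_i(\phi)Tv_j)\|_q<\delta\qquad(\phi\in F,\ j\le m).$$
For $m\ge n$, let $K_n(\alpha,i)\subset(\mathbb C^{d_i})^n$ be the set of all resulting vectors $T\mathbf v$.

Call $\xi,\zeta\in(\mathbb C^d)^n$ *$\varepsilon$-close* if $\max_j|\xi_j(x)-\zeta_j(x)|\le\varepsilon$ outside a set of at most $\varepsilon d$ points. Let $\operatorname{wid}_\varepsilon K$ be the least dimension of a linear subspace containing an $\varepsilon$-close point to each point of $K$. Let $\operatorname{cov}_\varepsilon K$ be the least cardinality of a set with the same property. Put
$$\dim_{\Sigma,q}V=\sup_{n,\varepsilon}\ \inf_\alpha\ \limsup_i\frac{\operatorname{wid}_\varepsilon K_n(\alpha,i)}{d_i},$$
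$$\operatorname{ent}_{\Sigma,q}V=\sup_n\ \limsup_{\varepsilon\to0}\ \inf_\alpha\ \limsup_i\frac{\log\operatorname{cov}_\varepsilon K_n(\alpha,i)}{2d_i\log(1/\varepsilon)} .$$
The lower dimension $\underline{\dim}_{\Sigma,q}$ uses $\liminf_i$.

The first formula is Hayes's definition, with two changes that do not affect its value.

- He imposes equivariance for words in $F$. The two systems of conditions are cofinal, since $\Phi$ is closed under products and $\sigma_i$ is multiplicative off $o(d_i)$ points.
- He measures error by a product norm of $(\|1_C(\xi_j-\zeta_j)\|_q)_{j\ge1}$, with $C$ large. Smallness of this norm implies closeness of the first $n$ coordinates by Chebyshev's inequality. Conversely, closeness for large $n$ and small $\varepsilon$ makes this norm small, on setting $\zeta_j=0$ for $j>n$.

### Models

Write $b\in\mathcal A$ as a $*$-polynomial in elements of $[[\mathcal R]]$, and substitute $\sigma_i(\phi)$ for each $\phi$. We call the resulting sequence $b^{(i)}$ a *model* of $b$. Matrices over $\mathcal A$ are modelled entrywise. Sums, products and adjoints of models are models.

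A model has boundedly many nonzero entries in each row and column, all from a fixed finite set. Two models of $b$ differ by $o(1)$ in normalized Hilbert–Schmidt norm, and hence in $o(d_i)$ entries. By convergence of moments, the singular value distribution of $b^{(i)}$, normalized by $d_i$, converges weakly to the spectral distribution of $|b|$.

Below, $g$ denotes a vector of independent standard complex Gaussians, and $\gamma_s$ is the $L^s$-norm of one such variable.

**Lemma 3.1.** For a row $c\in\mathcal A^k$ and $1\le s<\infty$, we have $\|c^{(i)}g\|_s^s\to\gamma_s^s\|c\|_{(s)}^s$ in mean square.

*Proof.* Write $cc^*=h+\sum_l\lambda_l\psi_l$, where $h(x)=\|c_x\|^2$ is a simple function and the $\psi_l\in[[\mathcal R]]$ have no fixed points. Each $\sigma_i(\psi_l)$ has $o(d_i)$ fixed points. So the empirical distribution of the diagonal of $c^{(i)}c^{(i)*}$ converges to the distribution of $h$.

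These diagonal entries are the variances of the coordinates of $c^{(i)}g$, so the expectations converge as claimed. Each coordinate is independent of all but boundedly many others, so the variance of $\|c^{(i)}g\|_s^s$ is $O(1/d_i)$. ∎

**Lemma 3.2.** Let $e\in M_n(M)$ be a projection, and let $b\in M_n(\mathcal A)$ satisfy $\|b-(1-e)\|_2\le\eta$. For any model of $b$ and any $t>0$ there are subspaces $E_i\subset(\mathbb C^{d_i})^n$ with
$$\limsup_i\frac{\dim E_i}{d_i}\le\operatorname{Tr}e+\frac{\eta^2}{t^2},\qquad \operatorname{dist}_2(\zeta,E_i)\le\|b^{(i)}\zeta\|_2+t\|\zeta\|_2\quad\text{for all }\zeta.$$

*Proof.* Let $E_i$ be spanned by the left singular vectors of $1-b^{(i)}$ with singular value at least $t$. The second inequality is immediate.

For the first, put $w=1-b$, $f=1_{[t,\infty)}(|w|)$ and $f'=f\wedge(1-e)$. Then
$$t^2(\operatorname{Tr}f-\operatorname{Tr}e)\le t^2\operatorname{Tr}f'\le\|wf'\|_2^2=\|(w-e)f'\|_2^2\le\eta^2 .$$
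Weak convergence gives $\limsup_i\dim E_i/d_i\le\operatorname{Tr}f$. ∎

## 4. The lower bounds

**Lemma 4.1.** Let $0<r<\operatorname{Tr}e_n^{(q)}$. There are $k$ and $t>0$ with the following property. For every $\alpha$ with $m\ge n$ there are $nd_i\times kd_i$ matrices $S_i$ such that:

- for large $i$, at least $rd_i$ singular values of $S_i$ are at least $t$;
- $\mathbb P(S_ig\in K_n(\alpha,i))\to1$.

*Proof.* Choose a bounded equivariant map $\Theta:V\to(\mathcal L^q)^k$ such that $a=\Theta\mathbf v$ has rank greater than $r$. Scale it so that $\gamma_q\|\Theta\|\le1/4$. Choose $t>0$ with $\operatorname{Tr}1_{(2t,\infty)}(|a|)>r$.

Now fix $\alpha$. Since $V_\alpha$ is finite-dimensional, for any $\eta>0$ there is a linear map $\Theta':V_\alpha\to\mathcal A^k$ with $\|\Theta'-\Theta|_{V_\alpha}\|\le\eta$. Put $a'=\Theta'\mathbf v$. For small $\eta$,
$$\operatorname{Tr}1_{(t,\infty)}(|a'|)\ge\operatorname{Tr}1_{(2t,\infty)}(|a|)-t^{-1}\|a-a'\|_{L^1}>r.\tag{3}$$

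Choose models of $\Theta'u$ for $u$ in a basis of $V_\alpha$, extend linearly, and define $T_gu=(\Theta'u)^{(i)}g$. Take $\gamma_q\eta<1/4$. Lemma 3.1, applied to a finite $\frac12$-net of the unit sphere of $V_\alpha$, shows that $\mathbb P(\|T_g\|\le1)\to1$. The same lemma gives, in probability,
$$\|T_g\phi v_j-\sigma_i(\phi)T_gv_j\|_q\to\gamma_q\|\Theta'\phi v_j-\phi\Theta'v_j\|_{(q)}\le\gamma_q\eta(\|\phi v_j\|+1).$$
For small $\eta$ the right side is less than $\delta$ for all $\phi\in F$ and $j\le m$. Thus $T_g$ is a microstate with probability tending to $1$.

Finally, $T_g\mathbf v=S_ig$ for a model $S_i$ of $a'$. The assertion about singular values follows from (3). ∎

**Lemma 4.2.** Suppose an $nd\times kd$ matrix $S$ has at least $rd$ singular values that are at least $t$. Let $E$ be an affine subspace, and let $\ell$ be an integer with $1\le\ell\le rd-\dim E-n\varepsilon d$. Then
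$$\mathbb P(Sg\text{ is }\varepsilon\text{-close to a point of }E)\le2^de^{nd}(\varepsilon/t)^{2\ell}.$$

*Proof.* We use unnormalized Euclidean norms here. Fix an exceptional set $C$ with $|C|\le\varepsilon d$. In the span of the left singular vectors with singular value at least $t$, choose an $\ell$-dimensional subspace $Z$ orthogonal to the direction of $E$ and to $(\mathbb C^C)^n$.

The Gaussian vector $P_ZSg$ has covariance at least $t^2$ on $Z$, so its density is at most $(\pi t^2)^{-\ell}$. Closeness with exceptional set $C$ forces this vector into a fixed ball of radius $\varepsilon\sqrt{nd}$. That ball has volume $(\pi nd\varepsilon^2)^\ell/\ell!$. Use $(nd)^\ell/\ell!\le e^{nd}$ and sum over $C$. ∎

**Proof of A(1) and of $\operatorname{ent}_{\Sigma,q}V\ge D_q(V)$.** Take $r,t$ as in Lemma 4.1, and let $0<\theta<r$. Choose $\varepsilon>0$ with
$$n\varepsilon\le\theta/3,\qquad 2e^n(\varepsilon/t)^\theta<1.$$
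This choice does not depend on $\alpha$.

Apply Lemma 4.2 with $\ell=\lceil\theta d_i/2\rceil$. The probability that $S_ig$ is $\varepsilon$-close to a given subspace of dimension at most $(r-\theta)d_i$ tends to zero, uniformly in the subspace. Hence $\operatorname{wid}_\varepsilon K_n(\alpha,i)>(r-\theta)d_i$ for large $i$. Lemma 2.1 now gives A(1).

Taking $E$ to be a point gives, for small $\varepsilon$ and large $i$,
$$\operatorname{cov}_\varepsilon K_n(\alpha,i)\ge\tfrac12\,(2e^n)^{-d_i}(t/\varepsilon)^{2\lfloor(r-n\varepsilon)d_i\rfloor}.$$
Therefore $\operatorname{ent}_{\Sigma,q}V\ge r$. Apply Lemma 2.1 again. ∎

## 5. The upper bound for Hayes's dimension

The main step is to find one matrix over $\mathcal A$, close to $1-e_n$, that almost annihilates the generators in all relevant Hilbert seminorms at once.

Fix $s\ge2$. Let $\mathcal Q$ be the set of positive semidefinite sesquilinear forms $B$ on $V$ such that
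$$B(au,u')=B(u,a^*u'),\qquad B(hu,u)\le\|h\|_{(s/2)'}\|u\|^2$$
for all $a\in\mathcal A$, all $u,u'\in V$ and all simple functions $h\ge0$ on $X$. This set is convex, and it is compact for pointwise convergence.

**Lemma 5.1.** Let $e=e_n^{(s)}$ and $\eta>0$. There is $b\in M_n(\mathcal A)$ such that, for every $B\in\mathcal Q$,
$$\Psi(b,B):=\|b-(1-e)\|_2^2+\sum_{j\le n}B\big((b\mathbf v)_j,(b\mathbf v)_j\big)\le\eta^2 .$$

*Proof.* The function $\Psi$ is convex in $b$, and affine and continuous in $B$. By Ky Fan's minimax theorem [F], $\inf_b\max_B\Psi=\max_B\inf_b\Psi$. It suffices to show that $\inf_b\Psi(b,B)=0$ for each fixed $B$.

Let $\iota:V\to H$ be the Hilbert space completion for $B$. The algebra $\mathcal A$ acts on $H$ by a $*$-representation. If $Y:H\to L^2(M)$ is an equivariant contraction and $h\ge0$ is simple, then
$$\int h(x)\|(Y\iota u)_x\|^2d\mu=\|Y\iota(h^{1/2}u)\|_2^2\le B(hu,u)\le\|h\|_{(s/2)'}\|u\|^2 .$$
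By duality, $Y\iota\in\mathcal H_s(V)$.

Consider the invariant subspace
$$\mathcal G=\{(\iota(c\mathbf v),c):c\in\mathcal A^n\}\subset H\oplus L^2(M)^n,$$
where $c$ is a row. Let $P=(P_{kl})_{k,l=1,2}$ be the projection onto $\mathcal G^\perp$. It is equivariant, so $P_{22}$ is right multiplication by some $y\in M_n(M)$.

From $P(\iota v_j,\mathbf 1_j)=0$ we get $\mathbf 1_jy=-P_{21}\iota v_j$. By the previous paragraph, the coordinates of $P_{21}\iota$ belong to $\mathcal H_s(V)$. So each column of $y$ has the form $\Theta\mathbf v$ with $\Theta\in\mathcal H_s(V)$, and (2) gives $(1-e)y=0$.

For each row $c$ of $1-e$ it follows that $\|P(0,c)\|^2=\langle cy,c\rangle=0$, that is, $(0,c)\in\overline{\mathcal G}$. Approximating these $n$ vectors by elements of $\mathcal G$ gives the rows of a matrix $b$ with $\Psi(b,B)$ arbitrarily small. ∎

### Limits of microstates

Let $(\alpha_k)$ be increasing and cofinal, let $i_k\to\infty$, and let $T_k$ be an $(\alpha_k,i_k)$-microstate. Let $(\Omega,\nu)$ be the Loeb ultraproduct of the sets $\{1,\dots,d_{i_k}\}$ along a free ultrafilter $\omega$.

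We use the following standard facts (see [ES]). Every bounded measurable function on $\Omega$ is almost everywhere the ultralimit of a uniformly bounded sequence. Integrals of such sequences converge along $\omega$. By truncation, a sequence bounded in $\ell^q$ has an almost everywhere finite ultralimit, whose $L^q$-norm is at most the limit of the norms.

The partial permutations $\sigma_{i_k}(\phi)$ induce measure-preserving partial bijections of $\Omega$. These define an action of $\mathcal A$ on measurable functions, which is a $*$-representation on $L^2(\Omega)$. A simple function on $X$ acts as multiplication by a function with the same distribution.

The formula $Tu=\lim_\omega T_ku$, for $u\in V_0$, defines a contraction $T:V\to L^q(\Omega)$. It satisfies $T\phi v_j=\phi Tv_j$ for $\phi\in\Phi$. Since $\Phi$ is a dense semigroup and both actions are continuous, $T$ is equivariant. We call $T$ a *limit microstate*.

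**Lemma 5.2.** Suppose that $q\ge2$ or that $V$ has type 2, and put $s=\max(q,2)$. For each $\kappa>0$ there is $L<\infty$ with the following property. Every limit microstate agrees, outside a subset of $\Omega$ of measure at most $\kappa$, with an equivariant map $T':V\to L^s(\Omega)$ of norm at most $L$.

*Proof.* For $q\ge2$ take $T'=T$. Let $q<2$. Khintchine's inequality and type 2 give
$$\Big\|\Big(\sum_l|Tu_l|^2\Big)^{1/2}\Big\|_q\le C\Big(\sum_l\|u_l\|^2\Big)^{1/2},$$
where $C$ depends only on $V$ and $q$. Put $1/\rho=1/q-1/2$. Maurey's factorization theorem [Mau] states that this inequality yields $h\ge0$ with $\|h\|_\rho\le1$ and
$$\int|Tu|^2h^{-2}\,d\nu\le C^2\|u\|^2\qquad(u\in V),$$
with the convention $0/0=0$.

Let $\|u\|_*=\sup_{\phi\in[\mathcal R]}\|\phi u\|$. This is an equivalent norm, invariant under the full group $[\mathcal R]$. Consider all nonnegative $h\in L^\rho(\Omega)$ that satisfy the last inequality with $\|u\|_*$ in place of $\|u\|$. They form a nonempty, convex, $[\mathcal R]$-invariant set, which is closed by Fatou's lemma.

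By uniform convexity of $L^\rho$, this set has a unique element $h$ of least norm. It is invariant, and $\|h\|_\rho\le1$. Every element of $[[\mathcal R]]$ extends to an element of $[\mathcal R]$, so
$$T'=1_{\{h\le\kappa^{-1/\rho}\}}T$$
is equivariant. It satisfies $\|T'u\|_2\le C\kappa^{-1/\rho}\|u\|_*$, and $\nu(h>\kappa^{-1/\rho})\le\kappa$. ∎

**Proof of A(2).** Fix $n$ and $\varepsilon,\theta\in(0,1)$. Take $s$ and $L$ from Lemma 5.2 with $\kappa=\varepsilon/4$. Choose $t>0$ with $L(1+\sqrt n)t<\varepsilon^2/4$, and put $\eta=t\sqrt\theta$. Take $b$ from Lemma 5.1, and then $E_i$ from Lemma 3.2. We have
$$\limsup_i\dim E_i/d_i\le\operatorname{Tr}e_n^{(s)}+\theta .$$

We claim that, for some $\alpha$ and all large $i$, every point of $K_n(\alpha,i)$ is $\varepsilon$-close to $E_i$.

Otherwise there are microstates $T_k$ as above such that no $T_k\mathbf v$ is $\varepsilon$-close to $E_{i_k}$. Let $T$ be their limit, and let $T'$ be given by Lemma 5.2. By Hölder's inequality, the form $L^{-2}\langle T'u,T'u'\rangle$ belongs to $\mathcal Q$. Hence $\xi=T'\mathbf v$ satisfies
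$$\|b\xi\|_2+t\|\xi\|_2\le L\eta+tL\sqrt n<\varepsilon^2/4 .$$

Truncate $\xi$ at a large height. This gives a bounded $\zeta$ with $\|b\zeta\|_2+t\|\zeta\|_2<\varepsilon^2/4$, which equals $T\mathbf v$ outside a set of measure less than $\varepsilon/2$. Lift $\zeta$ to a uniformly bounded sequence $(\zeta_k)$. For $\omega$-almost all $k$:

- $\operatorname{dist}_2(\zeta_k,E_{i_k})<\varepsilon^2/4$, by Lemma 3.2;
- $T_k\mathbf v$ and $\zeta_k$ differ by more than $\varepsilon/2$ on a proportion less than $\varepsilon/2$ of the points.

By Chebyshev's inequality, $\zeta_k$ differs from its projection onto $E_{i_k}$ by more than $\varepsilon/2$ on a proportion at most $\varepsilon^2/4$. So $T_k\mathbf v$ is $\varepsilon$-close to $E_{i_k}$. This contradiction proves the claim.

The claim and Lemma 2.1 give $\dim_{\Sigma,q}V\le D_s(V)$. Since $\mathcal L^s\subset\mathcal L^q$, we have $D_s(V)\le D_q(V)$. Combine this with A(1). ∎

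## 6. The upper bound for the entropy dimension

Let $1<q<\infty$, fix $n$, and put $e=e_n^{(q)}$. For a bounded set $Y\subset(\mathbb C^d)^n$ define
$$\lambda(Y)=\mathbb E\sup_{y\in Y}\operatorname{Re}\langle y,g\rangle .$$
Sudakov's inequality [LT, Theorem 3.18] says that $Y$ is covered by at most $\exp(C_0d\lambda(Y)^2/t^2)$ balls of $\|\cdot\|_2$-radius $t$, where $C_0$ is absolute. Hölder's inequality gives $\lambda(K_n(\alpha,i))\le n\gamma_{q'}$.

**Lemma 6.1.** For $b\in M_n(\mathcal A)$, with subscripts denoting rows,
$$\inf_\alpha\limsup_i\lambda\big(b^{(i)*}K_n(\alpha,i)\big)\le\gamma_{q'}\sum_{j\le n}\|b_j-(1-e)_j\|_{(q')} .$$

*Proof.* Let $\lambda_0$ be the left side. Choose an increasing cofinal sequence $\alpha_k$, integers $i_k\to\infty$, and random $(\alpha_k,i_k)$-microstates $T_k=T_k(g)$ with
$$\liminf_k\mathbb E\operatorname{Re}\langle T_k\mathbf v,b^{(i_k)}g\rangle\ge\lambda_0 .$$
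The $T_k$ can be chosen measurably, by selecting near-maximizers from a countable dense set of microstates.

For $u\in V_0$ and a row $c\in\mathcal A^n$, put
$$\Lambda(u,c)=\lim_\omega\mathbb E\langle T_ku,c^{(i_k)}g\rangle .$$
If $C$ is a random set of density at most $\delta$, then
$$\mathbb E\|1_Cc^{(i)}g\|_{q'}\le\delta^{1/(2q')}\,\mathbb E\|c^{(i)}g\|_{2q'},$$
and the last expectation is bounded in $i$. Exceptional sets therefore contribute nothing to the limit. It follows that $\Lambda$ is independent of the choice of models, is sesquilinear, and satisfies
$$\Lambda(\phi v_j,c)=\Lambda(v_j,\phi^*c)\qquad(\phi\in\Phi).$$
Lemma 3.1 gives $|\Lambda(u,c)|\le\gamma_{q'}\|u\|\,\|c\|_{(q')}$.

By duality, $\Lambda(u,c)=\int\langle(\Theta u)_x,c_x\rangle\,d\mu$ for a map $\Theta:V\to(\mathcal L^q)^n$ of norm at most $\gamma_{q'}$. It satisfies $\Theta\phi v_j=\phi\Theta v_j$ for $\phi\in\Phi$, so it is equivariant.

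By (2), the $n\times n$ matrix $a=\Theta\mathbf v$ satisfies $(1-e)a=0$. Hence $\operatorname{Tr}(a(1-e))=0$, and
$$\lambda_0\le\operatorname{Re}\operatorname{Tr}(ab^*)=\operatorname{Re}\operatorname{Tr}\big(a(b-(1-e))^*\big).$$
Apply (1) and Hölder's inequality to each row. ∎

**Proof of A(3).** Fix $\varepsilon\in(0,1)$. Since $\mathcal A$ is dense in $\mathcal L^{\max(2,q')}$, we can choose $b$ so that $\|b-(1-e)\|_2\le\varepsilon^2$ and the right side in Lemma 6.1 is less than $\varepsilon$. Choose $\alpha$ so that $K=K_n(\alpha,i)$ satisfies $\lambda(b^{(i)*}K)<\varepsilon$ for all large $i$. The constants $C_1,C_2,C_3$ below depend only on $n$ and $q$.

Apply Sudakov's inequality to $K$ with radius $1$, and to $b^{(i)*}K$ with radius $\varepsilon$. This partitions $K$ into at most $\exp(C_1d_i)$ pieces. Within each piece, every difference $z$ satisfies
$$\|z\|_2\le2,\qquad\|b^{(i)*}z\|_2\le2\varepsilon .$$

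Apply Lemma 3.2 to $b^*$ with $t=\varepsilon$. All these differences lie within $4\varepsilon$ of a subspace $E_i$, and $\limsup_i\dim E_i/d_i\le\operatorname{Tr}e+\varepsilon^2$. The ball of radius $2$ in $E_i$ has an $\varepsilon$-net of size at most $(5/\varepsilon)^{2\dim E_i}$. So each piece is covered by that many balls of radius $5\varepsilon$.

A ball of $\|\cdot\|_2$-radius $5\varepsilon$ is covered by $\exp(C_2d_i)$ sup-norm balls of radius $\varepsilon$. To see this, translate it to the origin and round real and imaginary parts to $\varepsilon\mathbb Z$. Then use
$$\#\Big\{m\in\mathbb Z^{2nd}:\sum_lm_l^2\le Cd\Big\}\le\exp(Cd)\Big(\sum_{m\in\mathbb Z}\exp(-m^2)\Big)^{2nd}.$$

Altogether,
$$\limsup_i d_i^{-1}\log\operatorname{cov}_\varepsilon K_n(\alpha,i)\le C_3+2(\operatorname{Tr}e+\varepsilon^2)\log(1/\varepsilon).$$
Divide by $2\log(1/\varepsilon)$ and let $\varepsilon\to0$. Lemma 2.1 gives $\operatorname{ent}_{\Sigma,q}V\le D_q(V)$. The reverse inequality was proved in §4. ∎

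## 7. Proof of Theorem C

We use Hayes's support bound [H1, Proposition 4.2]: if a bounded sequence $(v_j)$ generates $V$ and $v_j=1_{B_j}v_j$, then
$$\dim_{\Sigma,q}V\le\sum_j\mu(B_j).\tag{4}$$

**(1).** An aperiodic relation contains a partial isomorphism whose domain and range partition $X$ [KM, §7]. Iterating gives nested dyadic partitions $(X_w)_{w\in\{0,1\}^m}$, with matrix units in $[[\mathcal R]]$ at each level. For $N=2^m$ these span a unital copy of $M_N(\mathbb C)$ in $\mathcal A$, on which
$$\|y\|_{L^p(\mathcal R)}^p=N^{-1}\sum_{w,w'}|y_{ww'}|^p .$$

The sets $B_k=X_{0^{k-1}1}$ are disjoint and have measure $2^{-k}$. For $m\ge k$, the set $B_k$ is a union of $L=2^{-k}N$ atoms of level $m$.

Let $y_k$ be an $N\times nN$ matrix with independent uniformly random entries $\pm L^{-1/2}$ in the rows indexed by these atoms, and with zeros elsewhere. Regard it as a row $(y_{k,1},\dots,y_{k,n})\in1_{B_k}\mathcal A^n$.

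The matrix $y_k^*y_k$ has diagonal entries $1$. Each of its other entries is an average of $L$ independent signs. By Khintchine's inequality,
$$\mathbb E\sum_{j\le n}\|y_{k,j}^*y_k-\mathbf 1_j\|_p^p\le C_pN^{-1}(nN)^2L^{-p/2}=C_pn^22^{kp/2}N^{1-p/2}.$$
Since $p>2$, for each $k$ we can choose $N$ and the signs so that
$$\|y_{k,j}^*y_k-\mathbf 1_j\|_p<1/k\qquad(j\le n).$$

Right multiplication by $y_k$ is a bounded map $L^p(\mathcal R)\to L^p(\mathcal R)^n$. Fix $k_0$, and choose $t_k>0$ so small that
$$Uf=\sum_{k>k_0}t_kfy_k$$
converges in operator norm. The map $U$ is equivariant. Since the $B_k$ are disjoint,
$$U(t_k^{-1}y_{k,j}^*)=y_{k,j}^*y_k\to\mathbf 1_j\quad\text{as }k\to\infty .$$
The closure of the range is invariant and contains every $\mathbf 1_j$. It is therefore all of $L^p(\mathcal R)^n$.

**(2).** Suppose $p>2$. The vector $U1$ generates $L^p(\mathcal R)^n$ and is supported on a set of measure $2^{-k_0}$. As $k_0$ is arbitrary, (4) shows that the dimension is zero.

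Suppose $q>p$. Take $\mathbf 1_1,\dots,\mathbf 1_n$ as generators, and let $T$ be a limit microstate. For the dyadic partition into $N$ atoms,
$$\|T\mathbf 1_j\|_q^q=\sum_w\|T(1_{X_w}\mathbf 1_j)\|_q^q\le N^{1-q/p}\to0 .$$
So every limit microstate vanishes. Consequently, for each $\varepsilon$ there is $\alpha$ such that, for large $i$, every point of $K_n(\alpha,i)$ is $\varepsilon$-close to $0$. The dimension is again zero.

If $q\le p\le2$, then A(1) and B(5) give the lower bound $n$, and (4) gives the upper bound $n$. ∎

## 8. Proof of Theorem D

Choose partial isomorphisms $\phi_j$ with domains $A_j$ so that the pairs $(y,\phi_jy)$ list each unoriented edge of $G$ exactly once. Then $\sum_j\mu(A_j)$ is the cost $c(G)$, and
$$\mathcal C^p(G)=\mathcal F^p/B^{(p)},$$
where $B^{(p)}$ consists of the sections with values in the $\ell^p$-closed span of the finite cycles.

Let $p\le2$. Convergence in $\ell^p$ implies convergence in $\ell^2$, so $B^{(p)}\cap\mathcal F^2\subset B^{(2)}$. The left side contains all measurable fields of cycles of bounded length, and these span a dense subspace of $B^{(2)}$. By B(5),
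$$D_p(\mathcal C^p(G))=c(G)-\dim_MB^{(2)}.\tag{5}$$

We evaluate (5) using Gaboriau's description of $\beta_1^{(2)}$ [G, §3]. For a simply connected $\mathcal R$-complex exhausted by uniformly locally bounded subcomplexes $Y_k$, it states that
$$\beta_1^{(2)}(\mathcal R)=\lim_k\lim_l\dim_M\overline{\operatorname{im}}\big(\bar H_1^{(2)}(Y_k)\to\bar H_1^{(2)}(Y_l)\big).$$

Cone off every simple cycle of $G$ to obtain such a complex. Let $G_k$ be the graph of $\phi_1,\dots,\phi_k$. Let $Y_k$ consist of $G_k$ together with the cones on its simple cycles of length at most $k$. Then $\bar H_1^{(2)}(Y_k)=Z_k/N_k$, where $Z_k\subset\mathcal F^2$ is the space of $L^2$-cycles of $G_k$, and $N_k$ is the closed submodule generated by the coned cycles.

The closed image in Gaboriau's formula is $\overline{Z_k+N_l}/N_l$. Also
$$\overline{\textstyle\bigcup_lN_l}=B^{(2)}\subset\overline{\textstyle\bigcup_kZ_k}.$$
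All these modules lie in $\mathcal F^2$, which has finite von Neumann dimension. Continuity of dimension gives
$$\beta_1^{(2)}(\mathcal R)=\lim_k\dim_MZ_k-\dim_MB^{(2)}.$$

Rank–nullity for the boundary map of $G_k$ gives
$$\dim_MZ_k=c(G_k)-1+\int\frac{d\mu(x)}{|[x]_{G_k}|},$$
where $[x]_{G_k}$ is the component of $x$. By aperiodicity this tends to $c(G)-1$. Hence (5) equals $1+\beta_1^{(2)}(\mathcal R)$. The two sofic assertions for $p\le2$ now follow from A(1) and A(3).

Finally, let $p>2$. The first $J$ summands of $\mathcal F^p$ form a quotient of $L^p(\mathcal R)^J$, so by §7 they are generated by one vector of arbitrarily small support. The remaining summands have generators of total support $\sum_{j>J}\mu(A_j)$. Apply (4) to the images of these generators in $\mathcal C^p(G)$ and let $J\to\infty$. This gives $\dim_{\Sigma,p}\mathcal C^p(G)=0$. ∎
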